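# Separating direct & indirect data-driven control of nonlinear systems via approximate superposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much direct data-driven control can gain over certainty-equivalence control with a linear model when the plant is nonlinear. Performance is the realized regret over a horizon $L$, in the worst case over convex costs that are Lipschitz in the output. The least regret of any controller that depends continuously on the reference equals the amount by which the plant violates superposition. One-norm regularized data-enabled predictive control attains this value in the limit of rich data. The regret of the best linear model is governed instead by the distance of the plant from linearity, and quadratic regularizers improve on it by at most a constant factor. The largest ratio of the two regrets is $\Theta(\log L)$ under amplitude or energy constraints, and $\Theta(\sqrt L)$ under general convex input constraints. A polynomial gap already occurs for a saturation nonlinearity and one experiment of length $6L-1$.

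## I. Introduction

A predictive controller can be obtained from data in two ways. The *indirect* approach identifies a model and optimizes over its trajectories. The *direct* approach optimizes over combinations of recorded trajectories. The latter rests on the Fundamental Lemma [2], and its regularized form is known as data-enabled predictive control (DeePC) [3].

Dörfler, Coulson, and Markovsky [1] derived DeePC as a convex relaxation of the indirect approach. They asked which regularizers are principled and why DeePC performs well on nonlinear plants. They hypothesized, with numerical support, that the direct approach is superior under such "bias" errors. Their theorems concern the predicted cost, and they left the realized cost as a largely open topic.

Much has been learned since. DeePC with quadratic regularization is equivalent to an indirect method [4]. For linear plants, there are statistical comparisons [5] and lower bounds [6]. The Fundamental Lemma extends to plants with a Koopman linear embedding [7], but such embeddings are restrictive [8]. Other nonlinear schemes localize the data in time [9] or by weighting [10]. The one-norm regularizer induces a piecewise affine predictor [11], which need not select the data of the current operating region [12]. To our knowledge, none of these works decides whether a convex direct method can outperform *every* linear model, or by how much.

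We answer these questions for arbitrary continuous plants on a finite horizon. Two numbers are decisive: the *superposition defect* $\delta$ of the plant and its *distance to linearity* $d$.

First, every controller that is continuous in the reference has regret at least $\delta$. This covers all convex regularizers and all amounts of data. One-norm DeePC attains $\delta$ in the limit of rich data (Theorem III.5), whereas linear models and quadratic regularizers have regret at least $d/2$.

Second, we determine the largest ratio $d/\delta$, and hence the largest advantage of the direct approach. For fixed numbers of inputs and outputs, it is as follows.

| Input constraints | Largest advantage | Upper bound | Lower bound |
|---|---|---|---|
| amplitude or energy | $\Theta(\log L)$ | Theorem IV.1 | Theorem V.1 |
| general convex | $\Theta(\sqrt L)$ | Proposition IV.6 | Theorem V.3 |

Thus the hypothesis of [1] is true in a precise sense, because a plant can nearly obey superposition while being far from all linear systems. Under amplitude constraints, however, a causal linear model comes within a logarithmic factor of any continuous controller.

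The distinction between $\delta$ and $d$ comes from the three-space problem for Banach spaces [13], [14]. On the Euclidean ball, and without causality, the logarithmic order of $d/\delta$ is known from that theory; see [14] and the account of Kalton's upper bound in [15]. Unboundedness on the cube follows from [16]. We are not aware of an earlier sharp upper bound on the cube, which is our main technical result.

Section II introduces $\delta$ and $d$, and Section III relates them to regret. Section IV bounds the gap, and Section V shows that the bounds are sharp. Section VI concludes. The classical results that we use are stated in the appendix as (R1)–(R6).

## II. Nonlinear Systems and their Representations

### A. Behavior on a Finite Horizon

Consider a discrete-time plant with $m$ inputs and $p$ outputs, and let $q=m+p$. Fix an initial condition and the time axis $\{0,\dots,L-1\}$. The plant is then a map $F:\mathcal U\to\mathbb R^{pL}$ on a set $\mathcal U\subset\mathbb R^{mL}$ of admissible input sequences. Its *behavior* is the graph $\mathscr B=\{(u,F(u)):u\in\mathcal U\}$.

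We write $\|\cdot\|$ for the Euclidean norm and the induced matrix norm. The projection $P_t$ sets all samples after time $t$ to zero. We assume throughout:

**(A.1)** $\mathcal U$ is non-empty, compact, and convex. The map $F$ is continuous and causal, i.e., $P_tF(u)$ depends only on $P_tu$.

### B. Two Measures of Nonlinearity

The *superposition defect* is

$$
\delta=\sup_X\|F(\mathbb EX)-\mathbb EF(X)\|=\max_{(u,y)\in\operatorname{conv}\mathscr B}\|y-F(u)\|, \tag{1}
$$

where $X$ ranges over random vectors in $\mathcal U$.

A *linear model* is a predictor $y=Ku+k$, where $k$ is the free response. This includes state-space models of any order, subspace predictors, and Koopman linear models. It is *causal* if $K$ is block lower-triangular. In the spirit of [17], the *distance to linearity* is

$$
d=\min_{K,k}\ \max_{u\in\mathcal U}\|F(u)-Ku-k\|. \tag{2}
$$

Subtracting an affine map does not change (1), so $\delta\le 2d$.

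### C. Image Representation by Data

Let $U=[u_1\cdots u_N]$ and $Y=[y_1\cdots y_N]$ contain recorded trajectories. We assume known error bounds $\omega_i$:

**(A.2)** $u_i\in\mathcal U$ and $\|y_i-F(u_i)\|\le\omega_i$ for all $i$.

The data are *exact* if all $\omega_i=0$. The matrices may be the future blocks of a Hankel matrix. If the response is $\Gamma$-Lipschitz in the prefix trajectory $w_{\rm ini}$, then $\omega_i$ can be taken as $\Gamma\|w_{{\rm ini},i}-w_{\rm ini}\|$ plus a noise bound.

The following counterpart of the Fundamental Lemma involves $\delta$ but not $d$.

**Lemma II.1 (Approximate image representation).** *If $\mathbf 1^\top g=1$ and $Ug\in\mathcal U$, then*

$$
\|F(Ug)-Yg\|\le\delta\,(1+\|g\|_1)+\sum_i\omega_i|g_i|. \tag{3}
$$

*If also $g\ge0$, the first term on the right can be replaced by $\delta$.*

*Proof.* By (A.2), it suffices to treat exact data. For $g\ge0$ the claim is (1). In general, split $g=g^+-g^-$ into positive and negative parts, and let $s=(1+\|g\|_1)/2$. Let $X$ equal $u_i$ with probability $g_i^+/s$. Let $X'$ equal $Ug$ with probability $1/s$, and $u_i$ with probability $g_i^-/s$. Since $\mathbb EX=\mathbb EX'$, (1) gives $\|\mathbb EF(X')-\mathbb EF(X)\|\le2\delta$. Multiply by $s$. ∎

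## III. Direct and Indirect Data-Driven Control

### A. Optimal Control Problem and Realized Regret

A *task* is a finite convex cost $c(u,y)$ that is 1-Lipschitz in $y$. Other Lipschitz constants follow by scaling. A *controller* $\pi$ assigns an input $\pi(c)\in\mathcal U$ to every task. Its *regret* compares the cost realized on the plant with the global optimum:

$$
R(\pi)=\sup_c\Big[c\big(\pi(c),F(\pi(c))\big)-\min_{u\in\mathcal U}c(u,F(u))\Big]. \tag{4}
$$

The supremum reflects that a model or a data matrix is obtained once and then used for many tasks.

Two of our lower bounds use the tasks $\langle b,y\rangle+\eta\|u-u_r\|^2$ with $\|b\|=1$ and $\eta>0$. Fix $u_0\in\mathcal U$ and a vector $a$. Suppose that $\pi$ returns $u_0$ whenever $u_r=u_0+a/(2\eta)$. The realized cost of $u_0$ exceeds that of $u\in\mathcal U$ by $\langle b,F(u_0)-F(u)\rangle+\langle a,u-u_0\rangle-\eta\|u-u_0\|^2$. Letting $\eta\to0$ gives

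$$
\langle b,F(u_0)-F(u)\rangle+\langle a,u-u_0\rangle\le R(\pi). \tag{5}
$$

### B. Indirect Control via a Linear Model

The certainty-equivalence controller $\pi_{K,k}$ returns a minimizer of $c(u,Ku+k)$ over $\mathcal U$. Let $R_{\rm ind}=\inf_{K,k}R(\pi_{K,k})$. No method of identifying a linear model can improve on this value.

**Fact III.1.** *We have $d\le R(\pi_{K,k})\le2\max_{u}\|F(u)-Ku-k\|$. Hence $d\le R_{\rm ind}\le2d$.*

*Proof.* Predicted and realized costs differ by at most the maximal model error, which gives the upper bound. Next, the hypothesis of (5) holds for every $u_0$ and $b$ with $a=K^\top b$. Thus $e(u)=F(u)-Ku$ satisfies $\|e(u_0)-e(u)\|\le R(\pi_{K,k})$. Use the offset $e(u_0)$ in (2). ∎

### C. Direct Control via the Image Representation

We first consider DeePC with a quadratic regularizer:

$$
\min_g\ c(Ug,Yg)+g^\top Mg\quad\text{subject to}\quad Ag=\xi,\ \ Ug\in\mathcal U. \tag{6}
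$$

Here $M\succeq0$ is fixed, and the optional equality may encode the prefix trajectory. This covers $\lambda\|g\|^2$ and the projection regularizer $\lambda\|(I-\Pi)g\|^2$ of [1].

**Fact III.2.** *Suppose that every $u\in\mathcal U$ equals $Ug$ for a feasible $g$, and that (6) has a minimizer for every task. Then the resulting controller has regret $R\ge d/2$.*

*Proof.* For $u_0\in\mathcal U$ and $\|b\|=1$, minimize $\langle b,Yg\rangle+g^\top Mg$ subject to $Ug=u_0$ and $Ag=\xi$. By assumption, this quadratic program is feasible and bounded below. Hence its optimality conditions

$$
2Mg+Y^\top b=U^\top a+A^\top\nu,\qquad Ug=u_0,\qquad Ag=\xi
$$

have a solution $(g,a,\nu)$. The least-norm solution is linear in $(b,u_0,\xi)$, so $a=a_0(u_0)+K^\top b$ for a fixed matrix $K$.

For $u_r=u_0+a/(2\eta)$, the same $g$ solves (6), and the optimal input is unique by strong convexity. With $e(u)=F(u)-Ku$, inequality (5) becomes

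$$
\langle b,e(u_0)-e(u)\rangle+\langle a_0(u_0),u-u_0\rangle\le R.
$$

Add this inequality for $(b,u)$ and for $(-b,u')$, with $u_0=(u+u')/2$. We obtain $\|e(u')-e(u)\|\le2R$, and so $d\le2R$. ∎

We now turn to a weighted one-norm regularizer:

$$
\boldsymbol D_\lambda:\quad\min_g\ c(Ug,Yg)+\sum_i(\lambda+\omega_i)|g_i|\quad\text{subject to}\quad\mathbf 1^\top g=1,\ \ Ug\in\mathcal U.
$$

The affine constraint appears in [9], and distance-dependent weights for a quadratic regularizer appear in [10]. In the limit $\boldsymbol D_\infty$, the term $\lambda\|g\|_1$ is replaced by the constraint $\|g\|_1\le1$, which here means $g\ge0$.

**Proposition III.3 (Realized cost).** *Let $\hat u$ be an optimal input of $\boldsymbol D_\lambda$. If $\delta<\lambda<\infty$, then every feasible $g$ satisfies*

$$
c(\hat u,F(\hat u))\le c(Ug,F(Ug))+2\delta+(\lambda+\delta)\|g\|_1+2\sum_i\omega_i|g_i|. \tag{7}
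$$

*If $\lambda=\infty$, then*

$$
c(\hat u,F(\hat u))\le\delta+\min_i\big[c(u_i,F(u_i))+2\omega_i\big]. \tag{8}
$$

*Proof.* In both cases, Lemma II.1 bounds $c(\hat u,F(\hat u))$ by $\delta$ plus the optimal value. For (7), evaluate the objective at $g$ and apply (3) again. For (8), evaluate it at the $i$th unit vector and apply (A.2). ∎

**Remark III.4 (Finite data).** For exact data, let

$$
\Lambda=\max_{u\in\mathcal U}\min\{\|g\|_1:Ug=u,\ \mathbf 1^\top g=1\},
$$

and suppose that $\Lambda$ is finite. For $\lambda=2\delta>0$, (7) gives regret at most $\delta(2+3\Lambda)$.

No controller built from these data alone has a better worst-case order in $\Lambda$. Indeed, linear programming duality gives an affine function $\alpha$ with $|\alpha(u_i)|\le1$ and $\max_{\mathcal U}\alpha\ge\Lambda$. Let $\operatorname{sat}$ denote clipping to $[-1,1]$, and let $b$ be a unit vector supported at the final time. The two plants $\pm\frac\delta2(\alpha-\operatorname{sat}\alpha)b$ have defect at most $\delta$ and produce the same data. For the task $\langle b,y\rangle$, the two regrets of any input sum to at least $\delta(\Lambda-1)/2$. □

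### D. Optimality Among Continuous Controllers

Consider the tracking tasks

$$
c(u,y)=\|y-y_r\|+\eta\|u-u_r\|^2,\qquad\eta>0. \tag{9}
$$

We call a controller *continuous* if its input depends continuously on $u_r$ for each fixed $y_r$ and $\eta$.

Every convex scheme that admits minimizers is continuous. Indeed, suppose that it minimizes (9) plus a convex function of $(u,y)$ and auxiliary variables. This function may encode constraints, and it may depend on anything except $u_r$. By strong convexity in $u$, the optimal inputs for two references satisfy $\|\hat u-\hat u'\|^2\le\langle\hat u-\hat u',u_r-u_r'\rangle$.

**Theorem III.5 (Exact regret of direct control).** *The minimum of $R(\pi)$ over all continuous controllers is $\delta$. It is attained by minimizing $c$ over $\operatorname{conv}\mathscr B$. Moreover, as exact data become dense in $\mathscr B$, the excess realized cost of $\boldsymbol D_\infty$ has limit superior at most $\delta$ for every task.*

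*Proof.* Let $(\hat u,\hat y)$ minimize $c$ over $\operatorname{conv}\mathscr B$. This is a convex scheme, and

$$
c(\hat u,F(\hat u))\le c(\hat u,\hat y)+\delta\le\min_{\mathscr B}c+\delta.
$$

The statement on $\boldsymbol D_\infty$ follows from (8).

For the lower bound, let $\pi$ be continuous with finite regret $R$. Fix $y_r$ and $\eta$, and set $f(u)=\|F(u)-y_r\|+\eta\|u\|^2$. Let $V$ be the linear space parallel to the affine hull of $\mathcal U$. For $a\in V$, let $\hat u(a)$ be the input returned for $u_r=a/(2\eta)$. Then

$$
f(\hat u(a))-\langle a,\hat u(a)\rangle\le f(u)-\langle a,u\rangle+R\qquad\text{for all }u\in\mathcal U. \tag{10}
$$

Let $u_0$ lie in the relative interior of $\mathcal U$. For a small fixed $\rho>0$, we may insert $u=u_0+\rho a/\|a\|$ in (10). This gives

$$
\langle a,\hat u(a)-u_0\rangle\ge\rho\|a\|-(\max f-\min f)-R.
$$

The right-hand side is positive for large $\|a\|$. By (R1), some $a$ satisfies $\hat u(a)=u_0$.

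For this $a$, insert in (10) a random vector $X$ with mean $u_0$ and take expectations. The linear terms cancel, so $f(u_0)\le\mathbb Ef(X)+R$. This holds for all $y_r$ and $\eta$. Let $\eta\to0$, put $y_r=-\tau b$ with $\|b\|=1$, and let $\tau\to\infty$. Since $\|y+\tau b\|-\tau\to\langle b,y\rangle$ uniformly on bounded sets,

$$
\langle b,F(\mathbb EX)-\mathbb EF(X)\rangle\le R.
$$

For general $X$, apply this to $(1-\theta)X+\theta u_0$ and let $\theta\downarrow0$. Maximizing over $b$ and $X$ gives $\delta\le R$. ∎

The lower bound allows full knowledge of the plant. It applies to neural policies and to receding-horizon or adaptive feedback whenever the realized input is continuous in $u_r$. The idea that continuous near-optimal selections constrain geometry is classical in approximation theory; see [18].

## IV. Bridging Direct & Indirect Approaches

By Fact III.1 and Theorem III.5, the advantage of the direct approach is $d/\delta$ up to a factor of two. We now bound this ratio.

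### A. Amplitude and Energy Constraints

**Theorem IV.1 (Logarithmic gap).** *Let $\mathcal U$ be a product of non-degenerate intervals or a Euclidean ball. There is a causal linear model with*

$$
\max_{u\in\mathcal U}\|F(u)-Ku-k\|\le80\log_2(qL)\,\delta. \tag{11}
$$

*If $\mathcal U$ is centered at the origin, one can take $k=F(0)$. Consequently, every continuous controller $\pi$ satisfies*

$$
R(\pi_{K,k})\le160\log_2(qL)\,R(\pi).
$$

The proof assigns a linearization to each input covariance and compares these linearizations along a binary tree. In the next two lemmas, $F$ is odd, and $\mathcal U$ is the cube $[-1,1]^{mL}$ or the unit ball. Let $\mathcal S=\operatorname{conv}\{uu^\top:u\in\mathcal U\}$.

We need one consequence of oddness. Let $X$ be random in $\mathcal U$, and let $\alpha$ be an integrable scalar random variable. If $\mathbb E[\alpha X]=\beta v$ with $v\in\mathcal U$ and $\beta\ge0$, then

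$$
\|\mathbb E[\alpha F(X)]-\beta F(v)\|\le\delta\,(\mathbb E|\alpha|+\beta). \tag{12}
$$

To see this, give $\operatorname{sign}(\alpha)X$ the weight $|\alpha|$, give $-v$ the weight $\beta$, and normalize. The resulting distribution has mean zero. Now apply (1) with $F(0)=0$.

**Lemma IV.2 (Gaussian linearization).** *There are matrices $K_\Sigma$, $\Sigma\in\mathcal S$, such that*

*(i) $\|(K_\Sigma-K_{\Sigma'})(\Sigma')^{1/2}\|_{\rm F}\le2\sqrt2\,\delta$ whenever $\Sigma'\preceq\Sigma$ in $\mathcal S$;*

*(ii) $\|K_{uu^\top}u-F(u)\|\le3\delta$ for all $u\in\mathcal U$; and*

*(iii) if $\mathcal U$ is the cube, every $K_\Sigma$ is causal.*

*Proof.* We first extend the plant to unbounded inputs. For the cube, set

$$
\Phi_\Sigma(x)=\sqrt e\,F(s_\Sigma(x)),\qquad s_\Sigma(x)_i=e^{(\Sigma_{ii}-1)/2}\sin x_i.
$$

Since $\Sigma_{ii}\le1$, we have $s_\Sigma(x)\in\mathcal U$. For the ball, set

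$$
\Phi_\Sigma(x)=\rho(x)F(x/\rho(x)),\qquad\rho(x)=\max\{1,\|x\|\}.
$$

Let $G\sim\mathcal N(0,\Sigma)$, and let $K_\Sigma$ be any solution of

$$
K_\Sigma\Sigma=\mathbb E[\Phi_\Sigma(G)G^\top]. \tag{13}
$$

A solution exists because $G$ lies in the range of $\Sigma$.

*(i)* Write $G=G'+G''$ with independent centered Gaussian vectors of covariances $\Sigma'$ and $\Sigma-\Sigma'$. Define

$$
D=\mathbb E[\Phi_\Sigma(G)\mid G']-\Phi_{\Sigma'}(G').
$$

We claim that $\mathbb E\|D\|^2\le8\delta^2$. For the cube, we have

$$
\mathbb E[\sin G_i\mid G']=e^{-(\Sigma_{ii}-\Sigma'_{ii})/2}\sin G'_i,
$$

and hence $\mathbb E[s_\Sigma(G)\mid G']=s_{\Sigma'}(G')$. Thus (1) gives $\|D\|\le\sqrt e\,\delta$.

For the ball, apply (12) conditionally on $G'$, with $\alpha=\rho(G)$, $X=G/\rho(G)$, $\beta=\rho(G')$, and $v=G'/\rho(G')$. This gives $\|D\|\le\delta(\mathbb E[\rho(G)\mid G']+\rho(G'))$. The claim follows from $\mathbb E\rho(G)^2\le1+\operatorname{tr}\Sigma\le2$ and the same bound for $G'$.

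Next, $\mathbb E[G'\mid G]=\Sigma'\Sigma^\dagger G$, and the range of $\Sigma'$ lies in that of $\Sigma$. Therefore (13) yields

$$
\mathbb E[\Phi_\Sigma(G)G'^\top]=K_\Sigma\Sigma\Sigma^\dagger\Sigma'=K_\Sigma\Sigma'.
$$

With $\Delta=K_\Sigma-K_{\Sigma'}$, we obtain $\Delta\Sigma'=\mathbb E[DG'^\top]$. By Cauchy–Schwarz,

$$
\|\Delta(\Sigma')^{1/2}\|_{\rm F}^2=\mathbb E\langle D,\Delta G'\rangle\le2\sqrt2\,\delta\,\|\Delta(\Sigma')^{1/2}\|_{\rm F}.
$$

*(ii)* The case $u=0$ is trivial. Otherwise let $\Sigma=uu^\top$, so that $G=\gamma u$ with $\gamma\sim\mathcal N(0,1)$. Then (13) reads $K_\Sigma u=\mathbb E[\gamma\Phi_\Sigma(\gamma u)]$. We apply (12) with $\beta=1$ and $v=u$.

For the cube, take $\alpha=\sqrt e\,\gamma$ and $X=s_\Sigma(\gamma u)$. The identity $\mathbb E[\gamma\sin(\gamma u_i)]=u_ie^{-u_i^2/2}$, where $u_i$ is the $i$th coordinate, shows that $\mathbb E[\alpha X]=u$. For the ball, take $\alpha=\gamma\rho(\gamma u)$ and $X=\gamma u/\rho(\gamma u)$. In both cases $\mathbb E|\alpha|\le2$.

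*(iii)* For the cube, the time-$t$ block $\psi$ of $\Phi_\Sigma(G)$ is a function of $P_tG$. With $\Sigma_t=P_t\Sigma P_t$, we have $\mathbb E[G\mid P_tG]=\Sigma P_t\Sigma_t^\dagger P_tG$. Hence

$$
\mathbb E[\psi G^\top]=\big(\mathbb E[\psi G^\top]P_t\Sigma_t^\dagger P_t\big)\Sigma.
$$

The matrix in parentheses is a causal choice for block row $t$ of $K_\Sigma$. ∎

**Lemma IV.3 (Least-squares fit).** *For any $v_1,\dots,v_{2^J}\in\mathcal U$, there is a matrix $K$, causal in the case of the cube, with*

$$
\Big(2^{-J}\sum_i\|F(v_i)-Kv_i\|^2\Big)^{1/2}\le(3+8J)\,\delta.
$$

*Proof.* Place the indices at the leaves of a complete binary tree of depth $J$. For a node $A$, let $\Sigma_A$ be the average of $v_iv_i^\top$ over its leaves, and write $K_A=K_{\Sigma_A}$.

Let $B$ be a child of $A$. Then $\Sigma_B/2$ lies in $\mathcal S$ and is dominated by both $\Sigma_A$ and $\Sigma_B$. Two applications of Lemma IV.2(i) give

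$$
\Big(\frac1{|B|}\sum_{i\in B}\|(K_A-K_B)v_i\|^2\Big)^{1/2}=\|(K_A-K_B)\Sigma_B^{1/2}\|_{\rm F}\le8\delta.
$$

Let $K$ be the matrix at the root, and telescope $Kv_i-F(v_i)$ along the path to leaf $i$. Each of the $J$ levels contributes at most $8\delta$ in root mean square. The leaves contribute at most $3\delta$ by Lemma IV.2(ii). ∎

*Proof of Theorem IV.1.* A coordinatewise affine change of input reduces $\mathcal U$ to the unit cube or ball. The odd part $F_o(u)=(F(u)-F(-u))/2$ is causal and has defect at most $\delta$. By (1), $\|F(u)-F(0)-F_o(u)\|\le\delta$.

Let $K^\star$ minimize $\max_u\|F_o(u)-Ku\|$, and let $d_0$ be the minimum. Here $K$ ranges over causal matrices for the cube and over all matrices for the ball. By (R2), there is a probability measure $\mu$ on $\mathcal U$ with at most $n=mpL^2+1$ atoms such that

$$
\mathbb E_\mu\|F_o(u)-Ku\|^2\ge d_0^2
$$

for every $K$ in the same class.

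Choose $J$ with $2n\le2^J<4n$. Repeat the $i$th atom $\lceil2^{J-1}\mu_i\rceil$ times, and pad the list with zeros to length $2^J$. The uniform distribution on this list dominates $\mu/2$. Since $n\le(qL)^2/2$, we have $J\le1+2\log_2(qL)$. Lemma IV.3 gives

$$
d_0\le\sqrt2\,(3+8J)\,\delta\le39\log_2(qL)\,\delta.
$$

For the ball, it remains to restore causality. For $\|u\|\le1$ we have $P_tF_o((I-P_t)u)=0$, and so $\|P_tK^\star(I-P_t)\|\le d_0$ for all $t$. By (R3), some causal $K$ satisfies $\|K-K^\star\|\le d_0$.

In both cases we obtain a causal model with offset $F(0)$ and error at most $2d_0+\delta$. This proves (11). The regret bound follows from Fact III.1 and Theorem III.5. ∎

**Remark IV.4 (Comments on Theorem IV.1).** First, the iteration over logarithmically many scales follows [13], and causality of Gaussian linearizations is familiar from [19]. The sine map is inspired by Krivine's work on Grothendieck's inequality [20]. It keeps the signals inside the cube while preserving conditional means.

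Second, the ball argument in Lemma IV.2 works for any symmetric convex body if $\rho$ is defined with its gauge. The constants then scale with $\max_{\Sigma\in\mathcal S}(\mathbb E\rho(G)^2)^{1/2}$. For a polytope given by $r$ constraints $|\langle a_j,u\rangle|\le1$, each $\langle a_j,G\rangle$ has variance at most one. This gives $d=O(\sqrt{\log 2r}\,\log(qL))\,\delta$ and covers rate constraints. On the cube, the sine map removes the square-root factor.

Third, the model can be identified from the same exact data that DeePC uses. A causal minimax fit to the columns has residuals bounded by (11). By Lemma II.1, its regret is $O(\Lambda\delta\log(qL))$, compared with $O(\Lambda\delta)$ in Remark III.4.

Fourth, Lemma IV.3 provides a test. For $2^J$ exact columns, the root-mean-square residual of the affine least-squares fit is at most $(4+8J)\delta$. Dividing this residual by $4+8J$ therefore gives a lower bound on the regret of every continuous controller. □

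### B. Time-Invariant Models

For a time-invariant plant at rest, the model can be made time-invariant too. We use the defect on the doubled horizon. Let $S$ be the unit delay on $\{0,\dots,2L-1\}$, and let $P=P_{L-1}$.

**Corollary IV.5 (LTI model).** *On the horizon $2L$, let $\mathcal U$ be a centered cube or ball. Let $F$ have defect $\delta$ and satisfy $F(Su)=SF(u)$. Then there is a causal convolution $T$ on the horizon $L$ with*

$$
\|PF(u)-Tu\|\le400\log_2(2qL)\,\delta\qquad\text{for all }u=Pu\in\mathcal U.
$$

*Proof.* Since $S$ is nilpotent, $F(0)=0$. Theorem IV.1 gives a causal $K$ with $\|F(u)-Ku\|\le\varepsilon=80\log_2(2qL)\delta$. Let $T$ have the impulse response

$$
h(s)=\frac1L\sum_{j=0}^{L-1}K_{j+s,j},\qquad0\le s<L.
$$

Write $S_i=S^i$ and $S_{-i}=(S^\top)^i$ for $i\ge0$. For $|i|<L$, let $u^i$ agree with $u$ at the times $t$ with $0\le t+i<L$ and vanish elsewhere. Then $\sum_iu^i=Lu$. Comparing entries and using causality of $K$ gives

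$$
Tu=\frac1L\sum_{|i|<L}PS_{-i}KS_iu^i.
$$

Both $u^i$ and $S_iu^i$ lie in $\mathcal U$, and time-invariance gives $PS_{-i}F(S_iu^i)=PF(u^i)$. Hence each summand is within $2\varepsilon$ of $PKu^i$. There are fewer than $2L$ summands, so $\|Tu-PKu\|\le4\varepsilon$. The total error is at most $5\varepsilon$. ∎

### C. General Convex Constraints

The next bound adapts an optimal-design argument for misspecified regression [21]. Its model need not be causal.

**Proposition IV.6.** *Under (A.1), $d\le(1+\sqrt{mL+1})\,\delta$.*

*Proof.* Apply (R4) to the vectors $z=(1,u)$, $u\in\mathcal U$, within their span. Let $z_i=(1,u_i)$ and $\mu_i$ be the resulting points and weights, and set $g_i(u)=\mu_iz_i^\top W^{-1}z$. Then $\sum_ig_i(u)z_i=z$. By Cauchy–Schwarz, $\|g(u)\|_1^2\le z^\top W^{-1}z\le mL+1$. The predictor $\sum_ig_i(u)F(u_i)$ is affine in $u$, and Lemma II.1 bounds its error. ∎

## V. Case Studies and Sharp Separations

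All three plants below have one input and one output. In each case, two families of inputs have the same covariance but elicit different gains. A linear model cannot reproduce both.

### A. A Wiener System Under Amplitude or Energy Constraints

Let $n$ be a power of two with $2n\le L<4n$, and let $a,b$ be a Golay pair (R5) of length $n$. With $\ln_+x=\ln\max\{1,x\}$, consider the plant, initially at rest,

$$
v(t)=\frac1{\sqrt{2n}}\sum_{s=0}^{n-1}a(s)u(t-s),\qquad y(t)=v(t)\ln_+|v(t)|. \tag{14}
$$

The nonlinearity is a variant of the Kalton–Peck map [14]. Write $v=Hu$. By (R5), $\|H\|\le1$.

**Theorem V.1 (The logarithm is necessary).** *Let $\mathcal U$ be $[-1,1]^L$ or the centered ball of radius $\sqrt L$. The plant (14) satisfies*

$$
\delta\le\frac3e\sqrt L,\qquad d\ge\frac{\ln L-7}{64}\sqrt L.
$$

*Proof.* Let $V$ be a scalar random variable with $\mathbb EV^2=\sigma^2>0$. Put $\psi(v)=v\ln_+|v|-v\ln_+\sigma$. Then

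$$
|\psi(v)|\le|v|\,\big|\ln(|v|/\sigma)\big|\le\frac\sigma e\max\{1,v^2/\sigma^2\},
$$

and so $|\mathbb E\psi(V)-\psi(\mathbb EV)|\le3\sigma/e$. The linear term in $\psi$ cancels in this difference. Apply the estimate to each coordinate of $HX$ and use $\mathbb E\|HX\|^2\le L$. This bounds $\delta$.

For $d$, we use two random inputs of period $n$. The first is $X(t)=\pm\chi((\tau-t)\bmod n)$, where the sign, $\chi\in\{a,b\}$, and $\tau\in\{0,\dots,n-1\}$ are uniform and independent. The second, $X'$, repeats $n$ independent uniform signs. Both have mean zero, and by (R5) they have the same covariance.

Hence $\langle Ku+k,Hu\rangle$ has the same expectation for $u=X$ and $u=X'$. Choosing the optimal model in (2) gives

$$
\mathbb E\langle F(X),HX\rangle-\mathbb E\langle F(X'),HX'\rangle\le2d\sqrt L. \tag{15}
$$

Now $\langle F(u),Hu\rangle=\sum_tv(t)^2\ln_+|v(t)|$ has nonnegative terms. If $\chi=a$, then $|v(t)|=\sqrt{n/2}$ at the time $t\equiv\tau$ in $\{n-1,\dots,2n-2\}$. The first expectation in (15) is therefore at least $\frac n8\ln_+\frac n2\ge\frac L{32}\ln\frac L8$.

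Under $X'$, each $v(t)$ is a weighted sum of independent signs with variance at most $1/2$. Thus $\mathbb Ev(t)^4\le3/4$. Since $v^2\ln_+|v|\le v^4/(2e)$, the second expectation is at most $L/7$. Insert both bounds in (15). ∎

### B. A Saturation and a Single Experiment

Let $L\ge2$ be a power of two, and consider the memoryless plant

$$
y(t)=u(t)-2\operatorname{sat}(u(t)). \tag{16}
$$

With a Golay pair $a,b$ of length $L$, apply the input

$$
u_d=(0_{L-1},\ \sqrt L,\ 0_{L-1},\ a,\ a,\ b,\ b)
$$

of length $6L-1$. Let $U,Y$ be the resulting Hankel matrices of depth $L$. Let $\mathcal U=\{Ug:\|g\|_1\le1\}$, the symmetric convex hull of the recorded inputs. We use the constrained one-norm formulation from [1]:

$$
\min_g\ c(Ug,Yg)\quad\text{subject to}\quad\|g\|_1\le1. \tag{17}
$$

**Theorem V.2 (Polynomial separation).** *For the plant (16), the controller (17) has regret at most $6L^{1/4}$. Every linear model has regret at least $\sqrt L-1$. Every quadratic scheme as in Fact III.2, with any data, has regret at least $(\sqrt L-1)/2$.*

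*Proof.* The first $L$ columns of $U$ are the impulses $\sqrt L\,e_t$, with outputs $(\sqrt L-2)e_t$. Every other column has entries in $\{0,\pm1\}$, and its output is its negative.

For $\|g\|_1\le1$, split $Ug=x+f$ into the contributions of these two groups. Then $\|x\|_1\le\sqrt L$. The vector $z=f+x/\sqrt L$ has entries in $[-1,1]$, and $Yg=x+f-2z$. Therefore

$$
\|F(Ug)-Yg\|^2=4\|\operatorname{sat}(z)-\operatorname{sat}(x+f)\|^2\le4\sum_t\min\{|x(t)|,2\}^2\le8\|x\|_1\le8\sqrt L.
$$

Every $u\in\mathcal U$ is represented in (17). The regret is thus at most $2\sqrt8\,L^{1/4}\le6L^{1/4}$.

Now let $(K,k)$ attain (2). Since $F$ is odd and $\mathcal U$ is symmetric, $\|F(u)-Ku\|\le d$ on $\mathcal U$. The impulses give

$$
\operatorname{tr}K\ge L-(2+d)\sqrt L.
$$

The $2L$ cyclic shifts $v$ of $a$ and $b$ are columns of $U$, and each satisfies $\langle Kv+v,v\rangle\le d\sqrt L$. By (R5), the average of $vv^\top$ over these shifts is $I$. Hence

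$$
\operatorname{tr}K\le d\sqrt L-L.
$$

It follows that $d\ge\sqrt L-1$. Apply Facts III.1 and III.2. ∎

The signals in this example have norm of order $\sqrt L$. Relative to that scale, the regret of DeePC tends to zero, while that of every linear model stays bounded away from zero. The one-norm separates impulsive from sustained components, as in sparse decomposition [22], and applies the recorded gain to each.

### C. The Largest Possible Gap

**Theorem V.3 (The square root is necessary).** *For every $L\ge2$, there are a polytope $\mathcal U$ and a plant satisfying (A.1) with $\delta\le\varepsilon$ and $d\ge\frac12-\varepsilon$, where $\varepsilon=O(L^{-1/2})$.*

*Proof.* Let $n=\lfloor L/2\rfloor$, take $Q$ and $c_0$ from (R6), and put $\varepsilon=2/(c_0\sqrt n)$. Define

$$
\mathcal V=\{x+Qz:\|x\|_1+\|z\|_1\le1\}\subset\mathbb R^n.
$$

Choose such a representation $(x(v),z(v))$ continuously in $v\in\mathcal V$, for instance by interpolation on a triangulation. The admissible inputs equal some $v\in\mathcal V$ during the first $n$ steps and vanish afterwards. The output is $\Psi(v)=Qz(v)$ during the next $n$ steps and zero otherwise. This plant is causal.

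Two representations of the same point satisfy $\|z-z'\|_1+\|Q(z-z')\|_1\le2$. By (R6), $\|z-z'\|\le\varepsilon$. An average of representations represents the average point, so $\delta\le\varepsilon$.

The same estimate gives $\|\Psi(\pm e_t)\|\le\varepsilon$ and $\|\Psi(\pm Qe_t)\mp Qe_t\|\le\varepsilon$. Let $K$ be the relevant $n\times n$ block of an optimal model. Taking odd parts removes its offset and yields

$$
\|Ke_t\|\le d+\varepsilon,\qquad\|KQe_t-Qe_t\|\le d+\varepsilon.
$$

Computing the trace in both orthonormal bases gives $n(1-d-\varepsilon)\le\operatorname{tr}K\le n(d+\varepsilon)$. ∎

**Remark V.4 (Re-planning).** The lower bounds for linear models persist in a shrinking-horizon loop that keeps $K$ fixed and updates $k$ from measurements. For the tasks used in Fact III.1, the optimal input does not depend on $k$. It also remains optimal after its first samples have been applied. □

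## VI. Discussion and Conclusions

On nonlinear plants, the best convex direct method is limited exactly by the failure of superposition, while indirect control is limited by the distance to linearity. The one-norm is a principled regularizer because, with rich data, it attains the least regret of any continuous controller. Its advantage over linear models can be polynomial on sets spanned by recorded maneuvers. Under amplitude or energy constraints, the advantage is at most logarithmic, and this order is attained.

The results have three limitations. First, regret is a worst case over tasks, including distant references. Controllers designed for a narrow family of tasks, and discontinuous ones such as globally optimal nonlinear predictive control, can do better.

Second, the comparison is with the best linear model for the given initial condition. The advantage over a low-order model, or over one model shared by all operating points, may be larger.

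Third, we consider finite horizons and input constraints. Hard output constraints and infinite-horizon stability remain open, as does the efficient computation of upper bounds on $\delta$ for physical plants.

## Appendix

**(R1) Brouwer's theorem** [23, §9.1]. If $f:\mathbb R^n\to\mathbb R^n$ is continuous and $\langle a,f(a)\rangle\ge0$ on a sphere centered at the origin, then $f$ has a zero.

**(R2) Minimax optimality.** Let $Z$ be compact. Let $f(\theta,z)$ be convex and differentiable in $\theta\in\mathbb R^r$, with $f$ and $\nabla_\theta f$ jointly continuous. If $\theta^\star$ minimizes $\max_zf(\theta,z)$, then it minimizes $\mathbb E_\mu f(\theta,z)$ for a probability measure $\mu$ supported on at most $r+1$ maximizers of $f(\theta^\star,\cdot)$. This combines the subdifferential formula for a maximum with Carathéodory's theorem [24].

**(R3) Arveson's distance formula** [25]. The operator-norm distance from $K$ to the block lower-triangular matrices is $\max_t\|P_tK(I-P_t)\|$.

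**(R4) Kiefer–Wolfowitz theorem** [26]. If a compact set $Z$ spans $\mathbb R^r$, there are finitely many $z_i\in Z$ and probabilities $\mu_i$ such that $W=\sum_i\mu_iz_iz_i^\top$ is invertible and $z^\top W^{-1}z\le r$ on $Z$.

**(R5) Golay pairs** [27]. For every power of two $n$, there are $a,b\in\{\pm1\}^n$ with $|\sum_sa(s)\zeta^s|^2+|\sum_sb(s)\zeta^s|^2=2n$ for all $|\zeta|=1$. In particular, their periodic autocorrelations sum to zero at every nonzero lag modulo $n$.

**(R6) Kashin's theorem** [28]. There is $c_0>0$ such that, for every $n$, some orthogonal $Q\in\mathbb R^{n\times n}$ satisfies $\|z\|_1+\|Qz\|_1\ge c_0\sqrt n\,\|z\|$ for all $z$.
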